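\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{de}[theo]{Definition}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}{\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sS}{\mathcal{S}}

\title{Coloured rows and symplectic blob algebras:\\
a short route to the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the structure theorem of
Martin, Green and Parker for the symplectic blob algebra. It covers
cellularity, quasiheredity, generic semisimplicity, and the labels and
dimensions of the standard modules.

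By colouring the rows of vertices we make every half-diagram a morphism
in one category, so that the cell axiom follows from associativity.
One count of vertices then gives both quasiheredity and generic
semisimplicity, in every characteristic.

The cellularity statement needs the parameter $\kappa_{LR}$ to be
invertible. We show that it is false without this hypothesis.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A Temperley--Lieb diagram can be cut into two halves, and much of the
representation theory of the algebra can be read from the way halves
pair up. This is the model for the theory of cellular algebras
\cite{GL96}, and it works equally well for the blob algebra \cite{MS},
which has one boundary. With two boundaries a line may run from one
boundary to the other. Such a line, called a {\em belt}, belongs to
neither half.

The symplectic blob algebra $b^x_m$ is the two-boundary algebra
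introduced by Martin, Green and Parker \cite{MGP}. It has six parameters
$\delta,\delta_L,\delta_R,\kappa_L,\kappa_R,\kappa_{LR}$. Its structure
is determined in \cite[\S8]{MGP}, in an isomorphic realisation
$b^\phi_{2m}$. With $\Lambda=\{-m,\ldots,m-1\}$, the structure theorem
has four parts.
\begin{itemize}
\item[(A)] If $\kappa_{LR}$ is a unit then the diagrams, suitably
normalised, form a cellular basis, with cell modules $\sS(l)$,
$l\in\Lambda$ (Theorem~\ref{cell}; cf.\ \cite[8.2.8]{MGP}).
\item[(B)] Over a field, if the parameters are nonzero, the algebra is
quasihereditary with standard modules $\sS(l)$
(Theorem~\ref{qh}; cf.\ \cite[8.2.9, 8.2.10]{MGP}).
\item[(C)] Generically the algebra is semisimple, and the $\sS(l)$ are
its simple modules (Theorem~\ref{gen}; cf.\ \cite[8.1.3, 8.2.7]{MGP}).
\item[(D)] The dimension of $\sS(l)$ is an explicit partial sum of
binomial coefficients, and its restriction to the blob algebra has an
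explicit standard filtration
(section~\ref{count}; cf.\ \cite[\S8.5]{MGP}).
\end{itemize}
Part (A) is stated in \cite{MGP} without the hypothesis on $\kappa_{LR}$
and without the normalisation. In that form it is false, as we show in
section~\ref{fail}. This is the only point at which we prove less than
is stated there.

\medskip

The original proof uses the diamond lemma for the basis, and a tower of
localisation functors, which permute the parameters, for the index set.
It treats belts by a case analysis, and it obtains dimensions from the
representation theory of the blob algebra. Later work gives finer
information with more machinery. Gram determinants are computed in
\cite{dGN,KMP} in a basis that diagonalises Murphy elements. A graded
cellular basis and a highest weight structure are obtained in
\cite{BDDMP} from orientifold quiver Hecke algebras. Our proof needs
none of these tools. It has two ingredients.

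\medskip\noindent
1. We allow a row of vertices to begin with either colour. The labels
$l\in\Lambda$ are then objects of a category, and half-diagrams are
morphisms. A single belt is an isomorphism between the black empty row
and the white one, so only the white one is needed. This decides which
halves carry a belt, and the label $l=0$ is thereafter treated like
any other.

\smallskip\noindent
2. We grade the parameters by the least number of vertices needed to
produce the corresponding loop or arc. Each diagonal entry of a Gram
matrix is then a monomial, which gives (B). It has higher degree than
every off-diagonal entry, which gives (C).

\medskip

Both ingredients adapt known ideas. Two-coloured diagrams, belts and
half-diagrams are in \cite{MGP}, and we draw them between two walls as
in \cite{dGN}. Nurcombe's ghost algebra \cite{Nur} admits an odd number
of lines on a wall, with different bookkeeping. For cellular bases that
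factor through objects see Graham and Lehrer \cite{GL98}, Elias and
Lauda \cite{EL}, and Westbury \cite{Wes}, who lists the two-boundary
algebras among his examples. The passage from nonzero forms to
quasiheredity is that of \cite[(3.10)]{GL96}; we include its proof.
Dominance of the diagonal is familiar from the meander determinant
\cite{DGG}. It is also invoked in \cite[8.2.7]{MGP}, using the power of
$\delta$ alone. That does not suffice, since for $m=1$ the Gram
matrices do not involve $\delta$.

Section~\ref{alg} constructs the algebra, and section~\ref{rep} proves
(A)--(D). Section~\ref{disc} examines the hypotheses on the parameters.
So that nothing need be quoted from \cite{MGP}, the appendix proves
that $b^x_m\cong b^\phi_{2m}$.

\subsection{Preliminary definitions}

Fix $m\geq1$ (for $m=0$ the algebra is the ground ring). Fix a
commutative ring $K$ containing the six parameters, and write
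$\kappa=\kappa_{LR}$.

A {\em cell datum} \cite{GL96} for a $K$-algebra $A$ consists of a poset
$\Lambda$, finite sets $M(l)$, a basis
$\{C_{st}\mid l\in\Lambda,\ s,t\in M(l)\}$, and a $K$-linear
anti-involution $*$ with $C_{st}^*=C_{ts}$. For $y\in A$ and
$s,t\in M(l)$ one requires
\begin{equation}\label{axiom}
y\,C_{st}\equiv\sum_{u\in M(l)}c_y(u,s)\,C_{ut}
\end{equation}
modulo basis elements with label less than $l$, where $c_y(u,s)$ does
not depend on $t$.

An ideal $J$ of a finite dimensional algebra $A$ over a field is a
{\em heredity ideal} if $J^2=J$, $J(\rad A)J=0$, and $J$ is a
projective left module. A chain of ideals
$0=J_0\subset\cdots\subset J_n=A$ is a {\em heredity chain} if each
$J_j/J_{j-1}$ is a heredity ideal of $A/J_{j-1}$. Then $A$ is
{\em quasihereditary} \cite{CPS}, and its {\em standard modules} are the
indecomposable summands of the $J_j/J_{j-1}$.

\subsection{Index of notation}

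\begin{tabular}{ll}
$\pm n$ & coloured rows of $n$ vertices, section~\ref{cat}\\
$H(\alpha,\beta)$ & span of diagrams between two rows,
  section~\ref{cat}\\
$A$ & the algebra $b^\phi_{2m}=H(-m,-m)$, section~\ref{cat}\\
$w(d)$ & weight of a pseudodiagram, section~\ref{red}\\
$M(l)$, $\sS(l)$ & half-diagrams and the module they span,
  sections~\ref{half} and~\ref{form}\\
$\Gamma$ & product of the Gram determinants, section~\ref{form}
\end{tabular}

\section{The affine symmetric algebra in folded form}\label{alg}

\subsection{A category of coloured pseudodiagrams}\label{cat}

A {\em row} is a horizontal interval with $n\geq0$ vertices, whose $n+1$
subintervals are coloured alternately black and white. We call it $-n$
if its western end is white, and $+n$ if that end is black. We put
$|{\pm n}|=n$. Note that $-0$ and $+0$ are different rows.

A {\em pseudodiagram} of type $(\alpha,\beta)$ is drawn in a rectangle
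with northern edge the row $\alpha$ and southern edge the row $\beta$.
The other two edges are the {\em walls}. It consists of finitely many
disjoint simple curves, called {\em lines}. Each line is closed or has
its two ends at vertices or on walls, and each vertex is the end of one
line. The regions are coloured so that the colour changes across every
line and agrees with $\alpha$ and $\beta$. Such a colouring is unique,
and exists precisely when
\begin{equation}\label{parity}
\begin{array}{c}
\text{the number of ends on the western wall is even}\\
\text{if $\alpha,\beta$ have the same sign, and odd otherwise.}
\end{array}
\end{equation}
Pseudodiagrams are taken up to isotopy preserving each edge. The product
$dd'$ is $d$ stacked above $d'$, and $d^*$ is the reflection of $d$ in a
horizontal line.

A line from the northern to the southern edge is {\em propagating}. A
line that meets no vertex is a {\em loop}, an {\em arc} (both ends on
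one wall), or a {\em belt} (one end on each wall). Loops and arcs have
weights.
\begin{itemize}
\item A loop has weight $\delta$.
\item A western arc has weight $\delta_L$ if the region just inside it
is white, and $\kappa_L$ otherwise.
\item An eastern arc has weight $\delta_R$ if the region just inside it
has the colour of the eastern end of the row $-m$, and $\kappa_R$
otherwise.
\end{itemize}
Let $H(\alpha,\beta)$ be the free $K$-module on the pseudodiagrams of
type $(\alpha,\beta)$, modulo two relations. A loop or arc enclosing no
other line may be erased, together with its interior, at the cost of its
weight. Two belts with no line between them may be erased, together with
the strip they bound, at the cost of $\kappa$. These relations are
stable under stacking and under $*$, so $H$ is a $K$-linear category
with an anti-involution.

\begin{de}
The affine symmetric Temperley--Lieb algebra is
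$A=b^\phi_{2m}=H(-m,-m)$.
\end{de}

This is the definition of \cite[\S7.2]{MGP}, drawn on a fundamental
domain. Reflecting in the walls gives the symmetric cylinder pictures
used there. Our loops, arcs and belts become, respectively, mirror pairs
of loops, loops astride a reflection line, and noncontractible loops.

\subsection{Reduction to diagrams}\label{red}

A {\em diagram} is a pseudodiagram with no loops, no arcs, and at most
one belt. Let $d$ be a pseudodiagram with $n$ belts. Write $\bar d$ for
the diagram left on erasing its loops, its arcs and
$\lfloor n/2\rfloor$ pairs of belts. Write $w(d)$ for
$\kappa^{\lfloor n/2\rfloor}$ times the product of the weights of all
its loops and arcs.

\begin{lem}\label{basis}
We have $d=w(d)\bar d$ in $H(\alpha,\beta)$, and the diagrams form a
basis.
\end{lem}
\begin{pf}
A loop or arc can enclose only loops and arcs. Erasing these from the
inside out, and then erasing pairs of belts, gives $d=w(d)\bar d$. No
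erasure changes the colour just inside a surviving arc. Hence the linear
map $d\mapsto w(d)\bar d$ to the free module on the diagrams respects
the relations. It fixes every diagram, so the diagrams are independent.
\end{pf}

\section{Representation theory}\label{rep}

\subsection{Combinatorics of the diagram basis}\label{half}

The {\em northern pattern} of a diagram with northern edge $-m$ records
where the line from each northern vertex goes. Some vertices are joined
in pairs by non-crossing {\em cups}. The others are {\em free}, and no
cup encloses a free vertex. Reading from west to east, the first $a$
free vertices go to the western wall, the next $x$ propagate, and the
last $r$ go to the eastern wall. Any such data will be called a
{\em pattern}. Southern patterns are defined in the same way.

The {\em label} of a pattern is
\[
l=\begin{cases}
0 & \text{if } x=0,\\
-x & \text{if $x>0$ and $a$ is even},\\
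+x & \text{if $x>0$ and $a$ is odd}.
\end{cases}
\]
The labels that occur form the set $\Lambda=\{-m,\ldots,m-1\}$. We order
it by putting $l'<l$ when $|l'|<|l|$. We regard each label as a row,
{\em taking $0$ to be the white row $-0$}.

\begin{de}
For $l\in\Lambda$ let $M(l)$ be the set of diagrams of type $(-m,l)$
with $|l|$ propagating lines. For $s,t\in M(l)$ put
$C_{st}=s\,t^*\in A$.
\end{de}

\begin{lem}\label{cut}
(i) Taking northern patterns is a bijection from $M(l)$ to the patterns
with label $l$.\\
(ii) Taking both patterns is a bijection from the diagrams in $A$ to the
ordered pairs of patterns with equal labels.\\
(iii) The element $C_{st}$ is the diagram with the patterns of $s$ and
$t$, multiplied by $\kappa$ if both $s$ and $t$ have a belt.
\end{lem}
\begin{pf}
Lines do not cross, so the order of the ends down each wall is forced:
northern lines, then the belt if there is one, then southern lines. Thus
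two patterns with the same $x$ can be drawn together in exactly one way
if $x>0$, when there is no room for a belt. They can be drawn in exactly
two ways if $x=0$, with or without a belt.

It remains to impose (\ref{parity}). If $x=0$ it selects one of the two
drawings. If $x>0$ it says in (i) that $a$ has the parity prescribed by
$l$, and in (ii) that the two values of $a$ have the same parity.

For (iii), every middle vertex of $st^*$ lies on a propagating line.
So $st^*$ has no loops or arcs, and its belts are those of $s$ and of
$t^*$.
\end{pf}

\subsection{The inner product}\label{form}

Fix $l\in\Lambda$, and write $\equiv$ for congruence modulo the span of
the diagrams with fewer than $|l|$ propagating lines. A product has no
more propagating lines than either factor, so a congruence may be
multiplied on either side by any morphism. In particular
\[
\sS(l)=H(-m,l)/{\equiv}
\]
is a left $A$-module with basis $M(l)$.

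The only diagram of type $(l,l)$ with $|l|$ propagating lines is the
identity $1_l$. (For $l=0$ a belt is excluded by (\ref{parity}).) So for
$t,u\in M(l)$ we may define $\ip{t}{u}\in K$ by
$t^*u\equiv\ip{t}{u}1_l$. Associativity gives
\begin{equation}\label{mult}
C_{st}\,u\equiv\ip{t}{u}\,s,
\qquad
C_{st}\,C_{uv}\equiv\ip{t}{u}\,C_{sv}.
\end{equation}

In the next two statements the parameters are indeterminates over
$\mathbb Z$, with
\[
\deg\delta=2,\qquad
\deg\delta_L=\deg\kappa_L=\deg\delta_R=\deg\kappa_R=1,\qquad
\deg\kappa=0 .
\]

\begin{lem}\label{degree}
For $s\in M(l)$ the entry $\ip{s}{s}$ is a monomial of degree $m-|l|$.
For $t\neq s$ the entry $\ip{t}{s}$ is zero or a monomial of smaller
degree.
\end{lem}
\begin{pf}
The pseudodiagram $s^*s$ has $|l|$ propagating lines, a loop for each
cup of $s$, and an arc for each vertex that $s$ joins to a wall. This
gives the first claim.

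In general $\ip{t}{s}$ is zero unless $t^*s$ has $|l|$ propagating
lines, and then it is the monomial $w(t^*s)$. The $m$ middle vertices
are shared out among the lines of $t^*s$. Each loop takes at least two,
and each arc or propagating line takes at least one. Hence
\[
\deg w(t^*s)+|l|\;\leq\;m .
\]
Suppose that equality holds. Then every middle vertex lies on a loop
through just two middle vertices, or on an arc or propagating line
through just one. In each case the vertex has the same destination in
$s$ as in $t$. So the patterns agree, and $s=t$.
\end{pf}

\begin{co}\label{det}
The integer polynomial
$\Gamma=\prod_{l\in\Lambda}\det\big(\ip{t}{s}\big)_{t,s\in M(l)}$ has a
coefficient equal to $1$. It is therefore a nonzero polynomial over
every field.
\end{co}
\begin{pf}
In each determinant the product of the diagonal entries is the only term
of top degree.
\end{pf}

For example, take $m=3$ and $l=-1$. Write a matched pair of brackets for
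a cup, and a bar for a propagating line. Write an unmatched closing or
opening bracket for a line to the western or eastern wall respectively.
In the basis \verb!))|!, \verb!()|!, \verb!|()!, \verb!|((! the Gram
matrix is
\[
\begin{pmatrix}
\delta_L\kappa_L&\kappa_L&0&0\\
\kappa_L&\delta&1&0\\
0&1&\delta&\kappa_R\\
0&0&\kappa_R&\delta_R\kappa_R
\end{pmatrix}.
\]
Its determinant is the polynomial $\kappa_L\kappa_RK_3$ of
\cite[\S9]{MGP}.

\subsection{General and generic structure}

\begin{theo}\label{cell}
If $\kappa$ is a unit in $K$ then $(\Lambda,M,C,*)$ is a cell datum for
$A$, with cell modules $\sS(l)$.
\end{theo}
\begin{pf}
By Lemmas~\ref{basis} and~\ref{cut} the $C_{st}$ form a basis, and those
with label less than $l$ have the same span as the diagrams with fewer
than $|l|$ propagating lines. Clearly $C_{st}^*=C_{ts}$. Write the action
of $y\in A$ on $\sS(l)$ as $ys\equiv\sum_u c_y(u,s)\,u$. Multiplying on
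the right by $t^*$ gives (\ref{axiom}).
\end{pf}

Keep $\kappa$ a unit. List $\Lambda$ as $l_1,\ldots,l_{2m}$ in any order
with $|l_j|$ weakly increasing, and let $J_j$ be the span of the $C_{st}$
with label among $l_1,\ldots,l_j$. (The order $0,-1,1,-2,2,\ldots,-m$
gives the chain of \cite{MGP}.) By (\ref{axiom}) and its image under $*$,
each $J_j$ is an ideal, and
\begin{equation}\label{layer}
J_j/J_{j-1}\;\cong\;\bigoplus_{t\in M(l_j)}\sS(l_j)
\end{equation}
as left modules. The summand indexed by $t$ has basis
$\{C_{ut}\mid u\in M(l_j)\}$. In particular $J_{j-1}$ annihilates
$\sS(l_j)$.

\begin{theo}\label{qh}
Let $K$ be a field, and let the six parameters be nonzero. Then $(J_j)$
is a heredity chain, so $A$ is quasihereditary. The $\sS(l)$,
$l\in\Lambda$, are its standard modules. Their heads are a complete set
of inequivalent simple modules.
\end{theo}
\begin{pf}
Put $l=l_j$, $\bar A=A/J_{j-1}$ and $\bar J=J_j/J_{j-1}$. By
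Lemma~\ref{degree} there are $s,t\in M(l)$ with $c=\ip{t}{s}\neq0$;
indeed we may take $t=s$. Let $\varepsilon=c^{-1}C_{st}$. In $\bar A$,
equation (\ref{mult}) gives
\[
\varepsilon^2=\varepsilon,\qquad
C_{ut}\,\varepsilon=C_{ut},\qquad
C_{ut}\,\varepsilon\,C_{sv}=c\,C_{uv},\qquad
\varepsilon\,C_{uv}\,\varepsilon\in K\varepsilon .
\]
Thus $\bar J=\bar A\varepsilon\bar A=\bar J^2$, and
$\varepsilon\bar A\varepsilon=\varepsilon\bar J\varepsilon=K\varepsilon$
is a field. Its nilpotent ideal $\varepsilon(\rad\bar A)\varepsilon$ is
zero, so $\bar J(\rad\bar A)\bar J=0$. The indecomposable projective
module $\bar A\varepsilon=\bar J\varepsilon$ is the summand of
(\ref{layer}) indexed by $t$. Hence $\bar J$ is projective and $\sS(l)$
is standard.

Finally, each simple $A$-module is killed by $J_{j-1}$ but not by $J_j$
for exactly one $j$. The simple modules with this property are the
simple $\bar A$-modules not killed by $\varepsilon$. There is just one,
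the head of $\bar A\varepsilon$.
\end{pf}

\begin{theo}\label{gen}
If the value of $\kappa\Gamma$ is a unit in $K$, then the action on the
cell modules is an isomorphism
\[
A\;\cong\;\prod_{l\in\Lambda}\End_K\,\sS(l).
\]
Thus over any field, off the zero set of the nonzero polynomial
$\kappa\Gamma$, the algebra $A$ is split semisimple and the $\sS(l)$,
$l\in\Lambda$, are a complete set of inequivalent simple modules.
\end{theo}
\begin{pf}
The Gram matrices are invertible. So by (\ref{mult}) the span of the
$C_{st}$ with label $l$ maps bijectively to $\End_K\,\sS(l)$. Since
$J_{j-1}$ annihilates $\sS(l_j)$, the whole map is block triangular,
with these bijections as diagonal blocks. The polynomial is nonzero by
Corollary~\ref{det}.
\end{pf}

\noindent{\em Remark:}
For unit parameters, the module $\sS_{2m}(l)$ of \cite[\S8.2]{MGP} is
generated by one diagram with label $l$, modulo diagrams with fewer
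propagating lines. Since $C_{us}C_{st}\equiv\ip{s}{s}C_{ut}$, it is a
summand in (\ref{layer}), and so is our $\sS(l)$. In
\cite[\S\S8.4--8.5]{MGP} the sign of $l$ is read at the eastern wall
instead. This exchanges $l$ and $-l$ when $m-|l|$ is odd, and does not
affect dimensions.

\subsection{Dimensions, and restriction to the blob algebra}\label{count}

Let $M(l,r)\subseteq M(l)$ consist of the elements with exactly $r$
vertices joined to the eastern wall. An element with $p$ cups has
\begin{equation}\label{apr}
a+2p=m-|l|-r .
\end{equation}
So $M(l,r)$ is nonempty exactly when $0\leq r\leq m-|l|$ and $m-|l|-r$
is even if $l<0$, odd if $l>0$. There is no parity condition if $l=0$.
Call these values of $r$ {\em admissible}.

\begin{pr}\label{dim}
The module $\sS(0)$ has rank $2^m$. For $l\neq0$ the module $\sS(l)$ has
rank
\[
\sum_{i=0}^{k}\binom mi,
\qquad\text{where}\quad
k=\begin{cases}
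\lfloor (m-|l|)/2\rfloor & \text{if } l<0,\\
\lfloor (m-|l|-1)/2\rfloor & \text{if } l>0 .
\end{cases}
\]
\end{pr}
\begin{pf}
We use the classical matching of brackets (cf.\ \cite{GK} and
\cite[\S8.4]{MGP}). In a word of $m$ brackets the matched pairs form a
set of cups. The unmatched brackets are some closing ones followed by
some opening ones. Sending the former west and the latter east
identifies the $2^m$ words with the patterns of label $0$.

Now fix $i\leq m/2$. A word with $i$ closing brackets is determined by
its cups, and every set of $p\leq i$ cups arises: close the first $i-p$
free vertices and open the rest. So there are $\binom mi$ sets of at most
$i$ cups. For admissible $r$, equation (\ref{apr}) shows that an element
of $M(l,r)$ is just such a set, with
$i=\lfloor(m-|l|-r)/2\rfloor$. If $l\neq0$ then $i$ takes each value
$0,\ldots,k$ once as $r$ varies.
\end{pf}

The blob algebra $b_m$, in the form used in \cite[\S8.5]{MGP}, is the
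subalgebra of $A$ spanned by the diagrams that miss the eastern wall.
Let $P(\alpha)$ be the $b_m$-module spanned by the diagrams of type
$(-m,\alpha)$ that miss this wall. The standard modules of $b_m$ are the
nonzero quotients $\Delta(\alpha)$ of the $P(\alpha)$ by the diagrams
with fewer than $|\alpha|$ propagating lines. In the notation of
\cite{MGP}, $\Delta(-n)=\Delta^b(n)$ and $\Delta(+n)=\Delta^b(-n-1)$.

\begin{pr}
The span $F_r$ of the sets $M(l,r')$ with $r'\leq r$ is a
$b_m$-submodule of $\sS(l)$. For admissible $r$ we have
$F_r/F_{r-1}\cong\Delta(\alpha)$, where $\alpha=-(|l|+r)$ if $m-|l|-r$
is even, and $\alpha=+(|l|+r)$ if it is odd.
\end{pr}
\begin{pf}
Let $r$ be admissible. Let $g$ be the diagram of type $(\alpha,l)$ whose
first $|l|$ northern vertices propagate and whose last $r$ go east. The
map $P(\alpha)\to\sS(l)$, $h\mapsto hg$, is $b_m$-linear. It takes the
diagrams with $|\alpha|$ propagating lines bijectively to $M(l,r)$. If
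$h$ has fewer, then fewer than $|l|+r$ northern vertices of $hg$
propagate or go east, so $hg\in F_{r-1}$. Both claims follow by induction
on $r$.
\end{pf}

In particular $\sS(0)$ has each blob standard module as a section
exactly once. This completes the proof of (A)--(D).

\section{Discussion}\label{disc}

\subsection{On the hypothesis for cellularity}\label{fail}

The factor $\kappa$ in Lemma~\ref{cut}(iii) cannot be omitted. For $m=1$
let $e$ and $f$ be the diagrams in which both vertices go west,
respectively east. Then $f$ and $fe$ have the same northern pattern. But
$e\cdot f$ is a diagram, while $e\cdot fe=\kappa e$. So the unnormalised
diagrams violate (\ref{axiom}) unless $\kappa=1$. When $\kappa=0$ the
algebra itself can fail to be cellular.

\begin{pr}
Let $K$ be a field, let $\kappa=0$, and let the other five parameters be
nonzero. Then for every $m\geq1$ the algebra $A$ admits no cell datum.
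\end{pr}
\begin{pf}
Let $s_-$, of type $(-m,-0)$, send every vertex east. Let $s_+$, of type
$(-m,+0)$, send the first vertex west and the others east. Neither has a
belt. So $s_\pm^*s_\pm=c_\pm1_{\pm0}$ with $c_\pm\neq0$, and
$\varepsilon_\pm=c_\pm^{-1}s_\pm s_\pm^*$ is idempotent.

For signs $\sigma,\tau$ the map $h\mapsto s_\sigma h s_\tau^*$ is a
linear isomorphism from $H(\sigma0,\tau0)$ to
$\varepsilon_\sigma A\varepsilon_\tau$. All four spaces are therefore
one-dimensional, corresponding to the empty diagram or a single belt.
Two belts give zero, so $\varepsilon_+A\varepsilon_-A\varepsilon_+=0$.
Hence $A\varepsilon_+$ and $A\varepsilon_-$ are non-isomorphic
indecomposable projective modules, and the Cartan matrix has the
singular principal submatrix
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.

On the other hand, the Cartan matrix of a cellular algebra over a field
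is $D^{T}D$, where the decomposition matrix $D$ has independent columns
\cite[(3.6), (3.7)]{GL96}. It is therefore positive definite.
\end{pf}

\subsection{On the hypothesis for quasiheredity}

The proof of Theorem~\ref{qh} uses only that $\kappa\neq0$ and that each
Gram matrix has a nonzero entry. So three of the six conditions can be
dropped.

\begin{pr}
The conclusions of Theorem~\ref{qh} hold over a field whenever
$\delta_L\delta_R\kappa\neq0$.
\end{pr}
\begin{pf}
For $l\neq0$ solve (\ref{apr}) with $a,r\in\{0,1\}$ and $a$ of the
parity prescribed by $l$. Let $s$ have its $p$ cups side by side just
east of the last propagating line, and let $t$ have them just west of
it. In $t^*s$ the cups form one zigzag in that line, so
$\ip{t}{s}=\delta_L^a\delta_R^r$.

For $l=0$ let $s$ send vertex $1$ west and have cups
$\{2,3\},\{4,5\},\ldots$. Let $t$ have cups $\{1,2\},\{3,4\},\ldots$.
In one of the two the vertex $m$ is left over, and we send it east. Then
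$t^*s$ consists of a zigzag belt and the belt of $s$, so
$\ip{t}{s}=\kappa$.
\end{pf}

Our method shows that $\Gamma\neq0$ without locating its zeros. For
these, and for the non-semisimple representation theory, one still needs
the methods of \cite{dGN,KMP,BDDMP}.

\appendix
\section{From blobs to walls}

We recall the definition of $b^x_m$ from \cite[\S6]{MGP}. A {\em blob
pseudodiagram} is a Temperley--Lieb diagram on $m+m$ vertices, with loops
allowed, whose lines carry blobs $L$ and $R$. It must be possible to
deform all the $L$s to the western wall and all the $R$s to the eastern
wall at once. The algebra $b^x_m$ is spanned by these, subject to the
following relations.
\begin{itemize}
\item A loop carrying nothing, $L$, $R$ or $LR$ is replaced by $\delta$,
$\kappa_L$, $\kappa_R$ or $\kappa$ respectively.
\item On any line, $LL=\delta_LL$ and $RR=\delta_RR$. On a unique
propagating line, $LRL=\kappa L$ and $RLR=\kappa R$.
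\item A northern and a southern cup, each carrying $LR$, are replaced by
$\kappa$ times two propagating lines on the same four vertices. The
western line carries $L$ and the eastern line carries $R$. (This is the
topological relation.)
\end{itemize}
Call a blob pseudodiagram {\em reduced} if no replacement applies to it.
Each replacement lowers the total number of blobs and loops, so the
reduced ones span $b^x_m$.

Following \cite[\S7]{MGP}, we {\em unfold} a blob pseudodiagram $q$ by
pushing each blob to its wall and cutting the line open there. The result
is a pseudodiagram $\tilde q$ of type $(-m,-m)$. The blobs become every
second interval of each wall; on the western wall these are the black
intervals. Closing up these intervals recovers $q$. It also shows that
every pseudodiagram of type $(-m,-m)$ is an unfolding.

\medskip\noindent
{\bf Proposition A.1} {\em Unfolding induces an algebra isomorphism
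$b^x_m\to A$. It takes the reduced blob pseudodiagrams bijectively to the
diagrams.}

\medskip
\begin{pf}
We first compute $\tilde q$ in $A$ from the words on the lines of $q$.
A vertex goes to the wall of the first blob on its line, and keeps its
partner if there is no blob. This gives both patterns. Undecorated loops
remain loops. Two consecutive blobs, read cyclically on a loop, give an
arc if they are alike and a belt if they are not.

A western arc has weight $\kappa_L$ exactly when it encloses the blob
intervals at its ends. It then encloses the rest of its line in $q$,
which must be a loop carrying only $L$s. Conversely such a loop has
exactly one arc of this kind, namely the one leaving its highest point
on the wall. So the number of arcs of weight $\kappa_L$ is the number of
decorated loops carrying only $L$s. The eastern wall is similar.

By Lemmas~\ref{basis} and~\ref{cut}, the value of $\tilde q$ in $A$ is
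therefore independent of how the blobs were pushed. The same description
shows that the relations are respected. Each replacement preserves the
patterns, and removes one loop, one arc or two belts, of the stated
weight. Unfolding commutes with stacking, so we obtain a surjective
homomorphism $b^x_m\to A$.

Now let $q$ be reduced. Then $\tilde q$ has no loops or arcs. Suppose
that it has two adjacent belts. The strip between them meets each wall in
one interval. If both intervals are blobs, $q$ has an $LR$ loop. If just
one is, then $q$ crosses the strip exactly once. It then has a unique
propagating line, which carries $LRL$ or $RLR$. So neither interval is a
blob. As blob intervals alternate with the others, there are only these
two belts.

The strip therefore separates $q$ into two parts, each containing exactly
one change of letter. A loop has an even number of changes, so $q$ has a
northern and a southern cup carrying $LR$. The topological relation then
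applies, a contradiction.

Hence $\tilde q$ is a diagram. Since $q$ can be recovered from
$\tilde q$, our surjection takes a spanning set injectively into a basis.
Both claims follow.
\end{pf}

\end{document}
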